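\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{prop}[thm]{\bf Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{ex}[thm]{\bf Example}

\title[Genuine groups from partial associativity]{Genuine Groups from Partial Associativity in Bounded Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

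\begin{document}

\begin{abstract}
Gowers and Long showed that a cancellative operation that is associative on a positive proportion of triples has a dense part approximating multiplication in a metric group. In general, no dense part comes from a genuine group. We show that this obstruction disappears for abelian laws of bounded exponent. Our first main result concerns a finite subset of an abelian group of bounded exponent that is closed under addition up to errors having few points of the set within their reach. We prove that it maps additively, with bounded fibers, onto a genuine group. Our second main result is that a linear triple system on $n$ points with at least $\eps n^3$ Fano planes has $\delta(\eps) n^2$ triples that embed into a binary projective space with $O_\eps(n)$ points.
\end{abstract}

\maketitle

\section{Introduction}

Inverse theorems in additive combinatorics and the group configuration theorem in model theory both suggest that an operation with many coincidences owes them to a group. The classical prototypes assume that an identity holds everywhere. For instance, by the theorem of Veblen and Young, a Steiner triple system in which every triangle lies in a Fano plane consists of the lines
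\[
\{x, y, x+y\} \subset \FF_2^d \setminus \{0\}
\]
of a binary projective space. Statements of this kind are much harder when the identity holds only in a small positive proportion of cases and no ambient group is given.

Following a question of Hrushovski, Gowers and Long \cite{GL} studied cancellative operations on $n$ elements with at least $\eps n^3$ associative triples. They proved that a dense part of the multiplication table agrees \emph{approximately} with multiplication in a metric group. They conjectured, and Green \cite{Gr} proved, that exact agreement cannot be achieved: rounded multiplication on a fine net in $\mathrm{SO}(3)$ has no dense part that embeds into a group. Metric approximate groups were studied further by Hrushovski and Rodr\'iguez Fanlo \cite{HR}, who obtain Lie models from covering hypotheses at many scales.

The counterexample relies on a connected Lie group. This leaves the problem of whether a genuine group can be recovered when the identities exclude such groups. To our knowledge, this was not known for any system of group laws. The basic test case is the density version of the Veblen--Young theorem, and we settle it here. We show that a linear triple system on $n$ points with at least $\eps n^3$ Fano planes has at least $\delta(\eps) n^2$ triples that embed into a binary projective space of comparable size (see Theorem \ref{thm:fano}). In fact, boundedly many such subsystems contain the lines of all but $\eps n^3$ Fano planes (see Corollary \ref{cor:decomp}).

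The core of the argument is valid in every bounded exponent. Let $A$ be a finite subset of an abelian group of exponent $m$, and let $B$ be a symmetric set of errors such that
\[
A + A \subset A + B.
\]
Assume that each translate of the sumset $LB$ contains at most $K$ points of $A$, where $L$ depends on $m$ only. We prove that there is an additive map from $A$ onto a genuine group whose fibers are bounded in terms of $m$ and $K$ (see Theorem \ref{thm:main}).

Recall that, if $B$ has bounded size, then Ruzsa \cite{Ru} obtains such a map by dividing out the subgroup generated by $B$. Here $B$ may generate everything, and a direct construction fails because errors accumulate over the roughly $\log |A|$ additions needed to span $A$. We overcome this with two observations. First, the hypergraph removal lemma provides approximate copies of $(\Z/m\Z)^\ell$ in $A$ whose error does not grow with $\ell$. Second, the entropy argument of Gowers, Green, Manners, and Tao \cite{GGMT1, GGMT2} for Marton's conjecture tolerates rounding, and so it can be used to remove accumulated errors. A single minimization combines the two.

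We do not treat abelian laws of unbounded exponent. There, Theorem \ref{thm:main} fails as stated (see Example \ref{exa:circle}). Since we use the removal lemma, our bounds are weak.

The paper is arranged as follows. Section 2 collects the results we quote. Coarse groups are introduced in Section 3, and their approximate finite subgroups are constructed in Section 4. In Section 5 we prove the structure theorem for coarse groups. It is applied to triple systems in Section 6. The entropy inequalities we need are verified in an appendix.

\section{Preliminaries}

We begin by fixing notation and stating four known results.

For a subset $S$ of an abelian group, $tS$ is the $t$-fold sumset, and $0S = \{0\}$. Random variables take finitely many values, $H$ is Shannon entropy, $\KL$ is relative entropy, and logarithms have base $2$.

The first result is the hypergraph removal lemma \cite{G07, NRS, RS}. A \emph{simplex} in a $q$-partite $(q-1)$-uniform hypergraph consists of one vertex from each part such that any $q-1$ of these vertices form an edge.

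\begin{thm}
\label{thm:removal}
For $q \ge 3$ and $\eps > 0$, there is some $\delta > 0$ with the following property. If at least $\eps n^{q-1}$ edges must be deleted from a $q$-partite $(q-1)$-uniform hypergraph with parts of size $n$ to destroy all simplices, then it has at least $\delta n^q$ simplices.
\end{thm}

\begin{thm}[\cite{Ru}]
\label{thm:ruzsa}
Let $N \ni 0$ be a finite subset of an abelian group whose exponent divides $m$. If $|N+N| \le C|N|$, then $N$ generates a subgroup of order at most $C'|N|$, where $C'$ depends only on $m$ and $C$.
\end{thm}

Next is the graph-theoretic step in the Balog--Szemer\'edi--Gowers theorem (see \cite{G98}).

\begin{lem}
\label{lem:walks}
For $\eps > 0$, there is some $c > 0$ with the following property. In a bipartite graph with parts of size $n$ and at least $\eps n^2$ edges, the first part has a subset of at least $cn$ vertices, each of degree at least $cn$, such that any two of them (possibly equal) are joined by at least $cn^3$ walks of length four.
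\end{lem}

A \emph{partial Latin square} on a set $X$ is a set $R \subset X^3$ in which any two coordinates of a triple determine the third. An \emph{octahedron} of $R$ is a tuple $(x_1,x_2,y_1,y_2,x_1',x_2',y_1',y_2')$ such that, for all $i, j$, there is some $z_{ij}$ with $(x_i,y_j,z_{ij}), (x_i',y_j',z_{ij}) \in R$.

\begin{thm}[\cite{GL}]
\label{thm:GL}
For $\eps > 0$ and $b \in \N$, there is some $\delta > 0$ with the following property. Let $R$ be a partial Latin square on an $n$-element set $X$ with at least $\eps n^5$ octahedra. Then there are a subset $R' \subset R$ with $|R'| \ge \delta n^2$, a group $G$ with a bi-invariant metric (which may take the value $\infty$), and maps $\alpha, \beta, \gamma: X \to G$, each sending distinct elements to points at distance at least $1$, such that
\[
\dist(\alpha(x)\beta(y), \gamma(z)) \le 1/b \quad \text{for all } (x,y,z) \in R'.
\]
\end{thm}

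\section{Coarse Groups}

Here we define the objects of our structure theorem and explain how to compute with them.

In Sections 3--5 and the appendix, $m \ge 2$ is fixed and all groups are abelian with exponent dividing $m$. Constants implied by $O(\cdot)$ depend on $m$ only.

\begin{defn}
Let $K \ge 2$ and $L \ge 1$ be integers. Let $A$ and $B$ be subsets of a group $F$ that contain $0$, where $A$ is finite and $B = -B$. The pair $(A,B)$ is a \emph{$(K,L)$-coarse group} if
\begin{itemize}
\item[(C1)] $A + A \subset A + B$, and
\item[(C2)] $|A \cap (f + LB)| \le K$ for every $f \in F$.
\end{itemize}
A \emph{homomorphism} of $(A,B)$ is a map $\chi$ from $A$ to a group such that $\chi(a) + \chi(a') = \chi(a'')$ whenever $a + a' - a'' \in B$.
\end{defn}

The name is borrowed from a related notion in large-scale geometry (see \cite{LV}).

\begin{ex}
Let $F$ carry an invariant metric, and let $B_0$ be the ball of radius $1/(3L)$ about $0$. Suppose that the points of a finite set $A \ni 0$ have mutual distances at least $1$ and that $A + A \subset A + T + B_0$, where $T = -T \ni 0$ is finite and $|T| \ge 2$. Then $(A, T + B_0)$ is a $(|T|^L, L)$-coarse group.
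\end{ex}

Fix a $(K,L)$-coarse group $(A,B)$, and put $D = \log K \ge 1$. Every element $f$ of the subgroup generated by $A$ is a sum of elements of $A$. Choose its \emph{rounding} $[f] \in A$ such that $f - [f] \in tB$ with $t$ minimal. By (C1),
\[
f - [f] \in (t-1)B \quad \text{if } f \in tA.
\]
For a finite group $V$, extend this to $V \times F$ by $[(v,f)] = (v,[f])$. We identify $F$ with $0 \times F$ and indicate the two projections of $V \times F$ by superscripts $V$ and $F$.

A random variable is \emph{short} if it has values in $V \times tA$ with $t = O(1)$. We write $\hh$ and $\ii$ for entropy and mutual information after rounding each short variable in the expression. For example, $\hh(\xi, \zeta \mid \theta) = H([\xi],[\zeta] \mid [\theta])$.

\begin{lem}
\label{lem:round}
Let $\xi, \xi_1, \ldots, \xi_t$ be short, where $t = O(1)$. Suppose that $\xi$ differs from a fixed integer combination $\sum c_j \xi_j$ by an element of $rB$, where $r = O(1)$. If $L$ is large enough in terms of $m$, then $\hh(\xi \mid \xi_1, \ldots, \xi_t) \le D$.
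\end{lem}

\begin{proof}
We may assume $0 \le c_j < m$. Then $[\xi] \in \sum c_j [\xi_j] + r'B$ with $r' = O(1)$. Now apply (C2).
\end{proof}

We use this lemma without further mention. In the appendix and up to and including Proposition \ref{prop:nonconstant}, Condition (C2) is applied only to sumsets $rB$ with $r$ bounded in terms of $m$. We denote by $L_0 = L_0(m)$ a common bound, and assume in these parts that $(A,B)$ is a $(K,L_0)$-coarse group.

\section{Approximate Finite Subgroups}

The aim of this section is the following result. The important point is that the error in (a) does not depend on $\ell$.

\begin{prop}
\label{prop:block}
Let $\ell \in \N$ and $W = (\Z/m\Z)^\ell$. There is some $c = c(m,K,\ell) > 0$ such that, for each $E \subset A$ with $|E| \le c|A|$, there is a map $u: W \to A$ satisfying
\begin{itemize}
\item[(a)] $u(w) + u(w') - u(w+w') \in (3m+1)B$ for all $w, w' \in W$;
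\item[(b)] $u(w) \notin E$ whenever some coordinate of $w$ equals $1$.
\end{itemize}
\end{prop}

First we need a way to evaluate long linear forms. Let $\lambda = \sum_{j=1}^p \lambda_j t_j$ be a linear form over $\Z/m\Z$, and let $t \in A^p$. Set $s_0^\lambda = 0$ and $s_j^\lambda = [s_{j-1}^\lambda + \lambda_j t_j]$, and put $\lambda\la t\ra = s_p^\lambda \in A$. This value depends only on the variables occurring in $\lambda$, and $t_j \la t \ra = t_j$.

\begin{lem}
\label{lem:forms}
There is a set $N \subset A$ with $|N| \le K^p$ such that, for all $\lambda, \mu$, and $t$,
\[
\lambda\la t\ra + \mu\la t\ra - (\lambda+\mu)\la t\ra \in N + mB.
\]
Hence, if $\lambda$ lies in the span of $\mu_1, \ldots, \mu_j$ and the values $\mu_i\la t\ra$ are prescribed, then the number of possible values of $\lambda\la t\ra$ is bounded in terms of $m, K, p$, and $j$.
\end{lem}

\begin{proof}
The elements $g_j = [s_j^\lambda + s_j^\mu - s_j^{\lambda+\mu}]$ satisfy $g_0 = 0$ and $g_j - g_{j-1} \in 5mB$. By (C2), there are at most $K^p$ sequences in $A$ with these two properties. Take for $N$ the set of their last terms. Using (C2) again, the values of $\lambda$ and $\mu$ leave at most $K^{p+1}$ values for $\lambda+\mu$. The second claim follows by induction.
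\end{proof}

The hypergraph below is modeled on the usual deduction of density theorems from the removal lemma (see \cite{FR, RSTT}).

\begin{proof}[Proof of Proposition \ref{prop:block}]
Put $n = |A|$, $q = |W|^2$, and $p = \ell q$. In this proof, $C$ denotes constants depending on $m$, $K$, and $\ell$.

For each $e = (e_1,e_2) \in W^2$, introduce variables $d_{e,1}, \ldots, d_{e,\ell}$, and write $d_e(w) = \sum_i w_i d_{e,i}$. Consider the linear forms $d_i = \sum_e d_{e,i}$ and
\[
X_w = \sum_e d_e(w-e_1), \quad Y_w = \sum_e d_e(w-e_2), \quad Z_w = \sum_e d_e(w-e_1-e_2).
\]
Then $X_w + Y_{w'} = Z_{w+w'}$, and none of these three forms involves the variables with index $e = (w,w')$. Moreover, $X_w - X_0$, $Y_w - Y_0$, and $Z_w - Z_0$ all equal $\sum_i w_i d_i$.

Choose $\Dc \subset A^p$ with $|\Dc| \ge n^{p-\ell}$ on which all $d_i\la t\ra$ are constant. For $w \in W$ and $a \in A$, consider the three sets
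\begin{gather*}
\{X_0\la t\ra \mid t \in \Dc,\ X_w\la t\ra = a\}, \qquad \{Y_0\la t\ra \mid t \in \Dc,\ Y_w\la t\ra = a\}, \\
\{\,[X_0\la t\ra + Y_0\la t\ra] \mid t \in \Dc,\ Z_w\la t\ra = a\}.
\end{gather*}
By Lemma \ref{lem:forms} and (C2), each has at most $C$ elements. Pick elements $\rho_w^X(a)$, $\rho_w^Y(a)$, $\rho_w^Z(a)$ from them uniformly and independently, leaving a value undefined if the set is empty. By the same lemma, the fibers of $\rho_w^X$ have at most $C$ elements. For $t \in A^p$, put
\[
x_w = \rho_w^X(X_w\la t\ra), \quad y_w = \rho_w^Y(Y_w\la t\ra), \quad z_w = \rho_w^Z(Z_w\la t\ra).
\]
Define a $q$-partite $(q-1)$-uniform hypergraph with one part $A^\ell$ for each $e \in W^2$. A choice of vertices from all parts but $e = (w,w')$ is an edge if $x_w, y_{w'}, z_{w+w'}$ are defined and
\begin{equation}
\label{eq:edge}
x_w + y_{w'} - z_{w+w'} \in B.
\end{equation}

Let $t \in \Dc$. With probability at least $1/C$, one has $x_w = X_0\la t\ra$, $y_w = Y_0\la t\ra$, and $z_w = [X_0\la t\ra + Y_0\la t\ra]$ for all $w$. In this case $t$ is a simplex. Thus, we may fix the maps $\rho$ such that $\Dc$ contains at least $(n^\ell)^{q-1}/C$ simplices. Each edge lies in at most $C$ of them, because $d_{e,i}$ is in the span of $d_i$ and the variables outside part $e$. Hence Theorem \ref{thm:removal} gives at least $c' n^p$ simplices, where $c' = c'(m,K,\ell) > 0$.

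For a simplex $t$, define $u(w) = [x_w - x_0]$. Applying \eqref{eq:edge} to the pairs $(w,w')$, $(w+w',0)$, $(0,w')$, and $(w',0)$, we get $x_w + x_{w'} - x_{w+w'} - x_0 \in 4B$. This implies (a).

Suppose $w_i = 1$, and fix all variables except $d_{(0,0),i}$. This variable does not occur in $X_0$ and has coefficient $1$ in $X_w$. If $u(w) \in E$, then there are at most $K|E|$ possibilities for $x_w$. So there are at most $C|E|$ possibilities for $X_w\la t\ra$, and then also for $d_{(0,0),i}$. Therefore, (b) fails for at most $C|E|n^{p-1}$ simplices. This is less than $c'n^p$ if $c$ is small enough.
\end{proof}

\section{Coarse groups up to bounded fibers}

This section is devoted to the structure theorem.

\begin{thm}
\label{thm:main}
For each $m \ge 2$, there is an integer $L = L(m)$ with the following property. For every $K$, there is a constant $C = C(m,K)$ such that each $(K,L)$-coarse group in an abelian group of exponent dividing $m$ has a surjective homomorphism $\pi: A \to Q$ whose fibers have at most $C$ elements. Here $Q$ is a finite abelian group of exponent dividing $m$.
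\end{thm}

\begin{ex}
\label{exa:circle}
The bound on the exponent is needed. In $\R/\Z$, let $A$ be the subgroup of order $n$ and $B = [-1/n,1/n]$. Then (C1) and (C2) hold with $K = 2L+1$. However, a homomorphism takes equal values at adjacent points, and so it is constant.
\end{ex}

We prove the theorem by studying an extremal problem. Let $V$ be a finite group. For independent random variables $X, X_1, \ldots, X_m$ with values in $V \times A$, put
\begin{align*}
\Pi(X) &= H(X^V) + H(X^F) - H(X), \\
\Delta(X_1,\ldots,X_m) &= \hh(X_1+\cdots+X_m) - \frac1m \sum_{i=1}^m H(X_i), \\
\tau(X_1,\ldots,X_m) &= \Delta(X_1,\ldots,X_m) - \eta\, \Pi(X_1).
\end{align*}
Here $\eta \in (0,1]$ is a constant specified in the next lemma. The quantity $\Delta$ is the multidistance of \cite{GGMT2}, and $\Pi$ measures how much of $A$ is described by the genuine group $V$. We write $\Delta(Y)$ and $\tau(Y)$ for the values at $m$ independent copies of $Y$.

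Let $\tau_0$ be the infimum of $\tau$ over all $V$ and all $X_1,\ldots,X_m$. It is finite because $\Pi \le \log|A|$ and, by Lemma \ref{lem:entropy}(a), $\Delta \ge -O(D)$.

The first step adapts the main argument of \cite{GGMT2}. In this section, (a)--(e) refer to the parts of Lemma \ref{lem:entropy}.

\begin{lem}
\label{lem:minimizer}
There is some $\eta = \eta(m) > 0$ such that $\tau(X_1,\ldots,X_m) \le \tau_0+1$ implies
\[
\hh(X_1+X_1') \le H(X_1) + O(D),
\]
where $X_1'$ is an independent copy of $X_1$.
\end{lem}

\begin{proof}
Set $k = \Delta(X_1,\ldots,X_m)$, $\kappa = |k|+D$, and $H_0 = H(X_1)$. The implied constants in this proof do not depend on $\eta$.

By (a), the numbers $\hh(X_1+\cdots+X_m) - H(X_i)$ are at least $-O(D)$, and their average is $k$. Hence $H(X_i) = H_0+O(\kappa)$, and $\hh(X_i+X_j) = H_0+O(\kappa)$ if $i \neq j$. Using (a) and (b), we also get
\begin{equation}
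\label{eq:double}
\hh(X_1+X_1') \le \hh(X_2+X_1+X_1')+O(D) \le H_0+O(\kappa).
\end{equation}
Call $\xi$ a \emph{combination} if it is a sum of $O(1)$ possibly dependent variables, each distributed as some $X_i$. Repeated use of (c) gives
\begin{equation}
\label{eq:comb}
\hh(X_1'+\xi) \le H_0+O(\kappa)
\end{equation}
if $X_1'$ is independent of the combination $\xi$. In particular, a non-empty combination $\xi$ with independent summands satisfies $\hh(\xi) = H_0+O(\kappa)$.

Suppose that $\xi_1,\ldots,\xi_m$ are combinations that are conditionally independent given a variable $T$, and that $\hh(\xi_1 \mid T) \ge H_0-O(\kappa)$. By \eqref{eq:comb} and (d), the average of $\Pi([\xi_1] \mid T=t)$ over $t$ is at least $\Pi(X_1)-O(\kappa)$. Thus, averaging the inequality $\tau \ge \tau_0$ for the conditioned tuples yields
\begin{equation}
\label{eq:test}
\hh(\xi_1+\cdots+\xi_m \mid T) - \frac1m\sum_{i=1}^m \hh(\xi_i \mid T) \ge k-O(\eta\kappa+D).
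\end{equation}

Consider an $m \times m$ array of independent variables $X_{ij}$ in which each column contains a copy of each of $X_1,\ldots,X_m$. Denote by $P = (P_i)$ the row sums, by $Q = (Q_j)$ the column sums, and by $\Theta$ the total sum. We claim that
\begin{equation}
\label{eq:rows}
\ii(P : Q \mid \Theta) = O(\eta\kappa+D).
\end{equation}
To see this, put $U_{ij} = X_{ij}+\cdots+X_{im}$ and $T_j = ([U_{1j}],\ldots,[U_{mj}])$. If $j<m$, then the entries of column $j$ are conditionally independent given $T_j$, and
\[
\hh(X_{ij} \mid T_j) = H(X_{ij})+\hh(U_{i,j+1})-\hh(U_{ij})+O(D) = H_0+O(\kappa).
\]
Apply \eqref{eq:test} to each of these $m-1$ columns, and also to $P_1,\ldots,P_m$ with constant $T$. When we add the results, the terms $\hh(U_{ij})$ telescope, and we obtain
\begin{align*}
\sum_{j<m}\hh(Q_j \mid T_j)+\hh(\Theta) &\ge mk+\frac1m\sum_{i,j}H(X_{ij})-O(\eta\kappa+D) \\
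&= \hh(Q)-O(\eta\kappa+D).
\end{align*}
The first $j-1$ columns are independent of $(Q_j,T_j)$. Together with $T_j$, they determine the roundings of $P$ and $Q_1,\ldots,Q_{j-1}$ up to entropy $O(D)$. Hence the chain rule gives $\hh(Q \mid P) \ge \sum_{j<m}\hh(Q_j \mid T_j)-O(D)$. Since
\[
\ii(P:Q \mid \Theta) = \hh(Q)-\hh(\Theta)-\hh(Q \mid P)+O(D),
\]
Estimate \eqref{eq:rows} follows.

Now read indices modulo $m$, and let $X_{ij}$ be a copy of $X_i$. The array is partitioned into lines in three ways, according to the value of $i$, of $j$, or of $i+j$. Any two of these partitions form the rows and columns of an array, and each line of the last two kinds contains a copy of every $X_i$. Put
\[
Z_1 = \sum_{i,j} iX_{ij}, \quad Z_2 = \sum_{i,j} jX_{ij}, \quad Z_3 = -Z_1-Z_2.
\]
As the exponent divides $m$, each $Z_r$ is an integer combination of the line sums of the $r$-th partition. So \eqref{eq:rows} gives $\ii(Z_r:Z_s \mid \Theta) = O(\eta\kappa+D)$ if $r \neq s$. Conditioning on all entries but $X_{00}$ and $X_{10}$ shows $\hh(Z_1,\Theta) \ge 2H_0-O(\kappa)$. Therefore, $T = ([Z_3],[\Theta])$ satisfies $\hh(Z_1 \mid T) \ge H_0-O(\kappa)$.

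Let $Y_0,\ldots,Y_m$ be conditionally independent copies of $Z_1$ given $T$. Applying (e) conditionally on $[\Theta]$, we get $\hh(Y_1-Y_0 \mid T)-\hh(Y_1 \mid T) \le O(\eta\kappa+D)$. Now (a) and (b), the latter with $X=-Y_0$, imply
\[
\hh(Y_1+\cdots+Y_m \mid T)-\hh(Y_1 \mid T) \le O(\eta\kappa+D).
\]
Comparing with \eqref{eq:test}, we find $-O(D) \le k \le O(\eta\kappa+D)$. If $\eta$ is small enough in terms of $m$, this forces $\kappa = O(D)$. We conclude by \eqref{eq:double}.
\end{proof}

From now on $\eta$ has this value. Next, we pass from random variables to sets by means of relative entropy, as in \cite{GMT}. The symbol $\bullet$ stands for the identity or either projection of $V \times F$.

\begin{lem}
\label{lem:set}
There are a finite group $V$, a set $S \subset V \times A$, and an $S$-valued random variable $Y$ such that $\tau(Y) \le \tau_0+O(D)$ and
\[
\log|[tS]^\bullet| \le H(Y^\bullet)+O(D) \quad \text{for } 1 \le t \le 6m+1.
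\]
In particular, $\log|S^\bullet| = H(Y^\bullet)+O(D)$ and $|[tS]^\bullet| \le K^{O(1)}|S^\bullet|$.
\end{lem}

\begin{proof}
Take a tuple as in Lemma \ref{lem:minimizer}, and let $X, X'$ be independent copies of $X_1$. Denote by $\mu$ and $\mu_s$ the laws of $[X+X']$ and $[X+s]$. The average of $\KL(\mu_s\|\mu)$ over $s = X'$ is $\ii(X+X':X') = O(D)$. Let $S$ be the set of $s \in V \times A$ for which $\KL(\mu_s\|\mu)$ is at most twice this average. Then $X' \in S$ with probability at least $1/2$.

If $\xi$ is $S$-valued and independent of $X$, then $\ii(X+\xi:\xi)$ is at most the average of $\KL(\mu_\xi\|\mu)$. Thus,
\begin{equation}
\label{eq:period}
\hh(X+\xi) \le H(X)+O(D).
\end{equation}
By (c), this extends to all $\xi$ with values in $tS$, and so to all $\xi$ with values in $[tS]$. Choose $\xi$ such that $\xi^\bullet$ is uniform on $[tS]^\bullet$. Then (d) gives $\log|[tS]^\bullet| \le H(X^\bullet)+O(D)$.

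Let $Y$ be $X'$ conditioned on the event $X' \in S$. Conditioning on the indicator of this event increases $\ii(X+X':X)$ by at most $1$. Hence $\ii(X+Y:X) = O(D)$, that is, $\hh(X+Y) \le H(Y)+O(D)$. Together with \eqref{eq:period} and (d), this shows $H(Y^\bullet) = H(X^\bullet)+O(D)$ and $\Pi(Y) = \Pi(X)+O(D)$. Finally, $\Delta(Y) \le \log|[mS]|-H(Y) = O(D)$, and so $\tau(Y) \le \tau_0+O(D)$.
\end{proof}

A variable that occupies only a small part of $A$ is far from extremal.

\begin{lem}
\label{lem:extend}
For each $\ell \in \N$, there is some $c = c(m,K,\ell)>0$ with the following property. If $Y$ has values in $V \times A'$, where $A' \subset A$ and $|[mA']| \le c|A|$, then
\[
\tau_0 \le \tau(Y)-\eta\ell/m+O(D).
\]
\end{lem}

\begin{proof}
The set $E = A \cap (A'-A'+(3m+3)B)$ has at most $K|[mA']|$ elements. Thus, for small $c$, Proposition \ref{prop:block} provides a map $u: W \to A$ for this set. Let $w$ be uniform on $W$ and independent of $Y$, and put
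\[
Y_+ = (w,\ Y^V,\ [Y^F+u(w)]) \in (W \times V) \times A.
\]
Then $H(Y_+) = H(Y)+\ell\log m+O(D)$. By Proposition \ref{prop:block}(a), the rounded sum of $m$ copies of $Y_+$ is determined, up to $K$ choices, by the sum of the copies of $w$ and the rounded sum of the copies of $Y$. Hence $\Delta(Y_+) \le \Delta(Y)+O(D)$.

If $[y+u(w)] = [y'+u(w')]$ with $y,y' \in A'$, then $u(w-w') \in E$, and so no coordinate of $w-w'$ equals $1$. It follows that $H(w \mid Y_+^F) \le \ell\log(m-1)$. Since also $H(Y^F \mid w, Y_+^F) \le D$, we obtain
\[
H(Y_+^F) \ge H(Y^F)+\ell\log\frac{m}{m-1}-D \ge H(Y^F)+\frac{\ell}{m}-D.
\]
Thus, $\Pi(Y_+) \ge \Pi(Y)+\ell/m-O(D)$. Now use $\tau_0 \le \tau(Y_+)$.
\end{proof}

\begin{prop}
\label{prop:nonconstant}
There is an integer $n_0 = n_0(m,K)$ such that each $(K,L_0)$-coarse group with $|A|>n_0$ has a non-constant homomorphism.
\end{prop}

\begin{proof}
Here $C$ denotes constants depending on $m$ and $K$. Take $V$, $S$, and $Y$ as in Lemma \ref{lem:set}, and put $\sigma = |S|/|S^F|$.

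We use Lemma \ref{lem:extend} twice. If $\ell$ is a large multiple of $D$, then its conclusion is false for $Y$. Thus, its hypothesis fails for $A' = S^F$, and Lemma \ref{lem:set} gives $|S^F| \ge |A|/C$. Applied to the constant variable $0$, it shows that $\tau_0 \to -\infty$ as $|A| \to \infty$, uniformly for fixed $m$ and $K$. Hence $\Pi(Y) \to \infty$, which means that
\begin{equation}
\label{eq:large}
|S^V|/\sigma \to \infty.
\end{equation}

Choose a maximal set $T \subset A$ such that the sets $[t+S^F]$ with $t \in T$ are pairwise disjoint. Each of them has at least $|S^F|/K$ elements, and so $|T| \le C$. By maximality, $A \subset T+S^F-S^F+2B$. Thus, there is a map $\varphi: A \to V$ such that
\[
(\varphi(a),a) \in S-S+T+2B \quad \text{for all } a \in A.
\]
Put $T' = T \cup (-T) \cup \{0\}$ and
\[
N_j = \{v \in V \mid (v,0) \in jS-jS+jT'+3jB\}.
\]
Then $N_3$ contains the following elements:
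\begin{align}
\varphi(a)+\varphi(a')-\varphi(a'') &\quad \text{if } a+a'-a'' \in B, \label{eq:hom}\\
s_1^V-s_2^V-\varphi(s_1^F)+\varphi(s_2^F) &\quad \text{if } s_1,s_2 \in S. \label{eq:diff}
\end{align}
Applying \eqref{eq:diff} to a largest fiber of $S \to S^F$, we see that $0 \in N_3$ and $|N_3| \ge \sigma$.

Choose one element $s$ in each fiber of $S \to S^F$. The $|N_6|\,|S^F|$ elements $(v,0)+s$ with $v \in N_6$ are distinct. They lie in $V \times A$ and in $(6m+1)S+6T'+18B$. Hence (C2) and Lemma \ref{lem:set} give $|N_6|\,|S^F| \le C|S|$, that is, $|N_6| \le C\sigma$. Since $N_3 \subset N_3+N_3 \subset N_6$, Theorem \ref{thm:ruzsa} shows that $N_3$ generates a subgroup $N$ with $|N| \le C\sigma$.

By \eqref{eq:hom}, the map $A \to V/N$ induced by $\varphi$ is a homomorphism. If it is constant, then $S^V$ lies in one coset of $N$ by \eqref{eq:diff}. For large $|A|$, this contradicts \eqref{eq:large}.
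\end{proof}

It remains to pass from one homomorphism to one with bounded fibers.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t = (m+1)(m+2)$ and $L = 3tL_0$. Let $Q$ be the quotient of the free $\Z/m\Z$-module on the set $A$ by the relations that define a homomorphism. Every homomorphism factors through the natural map $\pi: A \to Q$. By (C1), the image of $\pi$ is closed under addition, and so $\pi$ is surjective.

Set $A_0 = \pi^{-1}(0)$. Then $0 \in A_0$ and $A_0+A_0 \subset A_0+B$. If $\pi(a)=\pi(a')$, then adding $a'$ to $a$ exactly $m-1$ times and rounding after each step shows
\begin{equation}
\label{eq:fiber}
a-a' \in A_0+(m-1)B.
\end{equation}
Thus, each fiber of $\pi$ has at most $K|A_0|$ elements. It suffices to prove $|A_0| \le n_0$.

Suppose not. Then the $(K,L_0)$-coarse group $(A_0,3tB)$ has a non-constant homomorphism $\chi: A_0 \to Q'$. Extend it to $A_0+tB$ by $\chi(a+b) = \chi(a)$. This is well-defined, and $\chi(f+f') = \chi(f)+\chi(f')$ whenever $f$, $f'$, and $f+f'$ lie in $A_0+tB$. In particular, $\chi$ vanishes on $B$ and is additive on sums of at most $m+2$ elements of $A_0+mB$.

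Choose a section $s: Q \to A$ of $\pi$ with $s(0)=0$, and put
\[
\partial(q,q') = s(q)+s(q')-s(q+q').
\]
By \eqref{eq:fiber}, this element is in $A_0+mB$. The map $\partial$ is a symmetric normalized $2$-cocycle satisfying $\sum_{j=1}^{m-1}\partial(jq,q)=0$. Hence the same is true of $\chi\circ\partial$. It follows that the rule
\[
(x,q)+(x',q') = \bigl(x+x'+\chi(\partial(q,q')),\ q+q'\bigr)
\]
makes $Q' \times Q$ an abelian group whose exponent divides $m$. Define a map from $A$ to this group by $\psi(a) = (\chi(a-s\pi a),\pi a)$. If $a+a'-a''=b \in B$, then
\[
(a-s\pi a)+(a'-s\pi a')+\partial(\pi a,\pi a') = (a''-s\pi a'')+b.
\]
Applying $\chi$, we see that $\psi$ is a homomorphism. So it factors through $\pi$. However, $\psi(a) = (\chi(a),0)$ is not constant on $A_0$. This contradiction finishes the proof.
\end{proof}

\section{Consequences for triple systems}

We now combine the case $m=2$ of Theorem \ref{thm:main} with the theorem of Gowers and Long. In this section groups need not be abelian.

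A \emph{linear triple system} $\Tc$ on a set $X$ is a family of $3$-element subsets, any two of which share at most one point. A \emph{Fano plane} of $\Tc$ is a set of seven of its triples on seven points. A subfamily \emph{embeds into $\FF_2^d$} if there is an injective map from the points it covers to $\FF_2^d \setminus \{0\}$ under which each of its triples has sum zero.

\begin{thm}
\label{thm:fano}
For each $\eps>0$, there is some $\delta>0$ with the following property. Let $\Tc$ be a linear triple system on $n$ points. Let $\Rc \subset \Tc$ consist of at least $\eps n^2$ triples, each lying in at least $\eps n$ Fano planes of $\Tc$. Then some family of at least $\delta n^2$ triples of $\Rc$ embeds into $\FF_2^d$, where $2^d \le n/\delta$.
\end{thm}

We first set up notation for the proof. Since a single triple embeds into $\FF_2^2$, we may assume that $n$ is large. Write $x \circ y$ for the third point of the triple through $x$ and $y$. A \emph{frame} is an ordered triple $(x,y,w)$ of non-collinear points of a Fano plane. The other points of this plane are
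\[
z = x\circ y, \quad p = x\circ w, \quad q = y\circ w, \quad s = z\circ w,
\]
and they satisfy $p\circ q=z$, \ $p\circ s=y$, and $q\circ s=x$. Any three of $p,q,s,w$ determine the frame. We call $(x,y,z)$ its \emph{base}. Each ordering of a triple in $\Rc$ is the base of at least $\eps n$ frames.

Theorem \ref{thm:GL} will be applied with a sufficiently large absolute constant $b$. The letters $c$ and $C$ denote positive constants depending on $\eps$ and $b$. The letter $r$ denotes absolute constants, which are independent of $\eps$ and $b$. We write $g \approx g'$ if $\dist(g,g') \le r/b$. By bi-invariance, such relations can be multiplied, inverted, and conjugated. The exponents $i,j$ of the product sets below are bounded in terms of the absolute constant $L(2)$ of Theorem \ref{thm:main}. Thus, only finitely many $r$ occur, and we choose $b$ such that $r/b<1/100$ for all of them.

The first lemma is a metric form of the Balog--Szemer\'edi--Gowers theorem (compare \cite{GL, T08}).

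\begin{lem}
\label{lem:model}
There are a set $R$ of at least $cn^2$ orderings of triples in $\Rc$ and $G,\alpha,\beta,\gamma$ as in Theorem \ref{thm:GL} such that $\alpha(x)\beta(y) \approx \gamma(z)$ on $R$ and the following holds. If $J$ is the set of elements $\gamma(z)^{-1}\gamma(z')$, where $z,z'$ are third coordinates of triples in $R$, then $J^j$ is covered by $Cn$ balls of radius $r/b$.
\end{lem}

\begin{proof}
The frames with base in $\Rc$ give at least $\eps^2n^3$ triples $(p,q,w)$. By the Cauchy--Schwarz inequality, there are at least $\eps^{16}n^6$ tuples $(p_1,p_2,q_1,q_2,w,w')$ such that all $(p_i,q_j,w)$ and $(p_i,q_j,w')$ are among these triples. Each tuple yields an octahedron with
\[
x_i = p_i\circ w, \quad y_j = q_j\circ w, \quad x_i' = p_i\circ w', \quad y_j' = q_j\circ w', \quad z_{ij} = p_i \circ q_j.
\]
The octahedron and $w$ determine the tuple. Hence Theorem \ref{thm:GL} applies to the ordered triples of $\Rc$ and gives a set $R_1$.

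Apply Lemma \ref{lem:walks} to the graph of pairs $(x,z)$ of $R_1$, and keep the triples whose coordinate $x$ is in the resulting set $X'$. Do the same with the pairs $(y,z)$ of the remaining triples to obtain a set $Y'$. This leaves a set $R_2$ of at least $cn^2$ triples. Let $R$ consist of those whose third coordinate occurs in at least $|R_2|/(2n)$ triples of $R_2$.

If $x,x' \in X'$ are joined by a walk whose edges come from triples with second coordinates $v_1,\ldots,v_4$, then
\[
\alpha(x)^{-1}\alpha(x') \approx \beta(v_1)\beta(v_2)^{-1}\beta(v_3)\beta(v_4)^{-1}.
\]
Similarly, each walk joining $y,y' \in Y'$ approximates $\beta(y)\beta(y')^{-1}$ by a word in four values of $\alpha$. Consider $g = \gamma(z_1)^{-1}\gamma(z_2)\cdots\gamma(z_{2j-1})^{-1}\gamma(z_{2j}) \in J^j$. For any triples $(x_i,y_i,z_i) \in R_2$, one has
\[
g \approx \beta(y_1)^{-1}\cdot\alpha(x_1)^{-1}\alpha(x_2)\cdot\beta(y_2)\beta(y_3)^{-1}\cdots\alpha(x_{2j-1})^{-1}\alpha(x_{2j})\cdot\beta(y_{2j}).
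\]
Replace each of the $2j-1$ inner pairs using a walk. We obtain a word of fixed shape in $8j-2$ points of $X$. There are at least $cn^{2j+3(2j-1)} = cn^{8j-3}$ choices. They give different words, since the choices can be recovered from the word and the $z_i$ from left to right. As there are only $n^{8j-2}$ words, a subset of $J^j$ whose points are more than $r/b$ apart has at most $Cn$ elements, for a suitable $r$. A maximal such subset gives the cover.
\end{proof}

Call a subset of $G$ \emph{separated} if its points have mutual distances at least $1/4$. Ruzsa's covering argument gives the following fact:
\begin{equation}
\label{eq:cover}
\parbox{0.82\textwidth}{If $S \subset J$ is separated and $|S| \ge cn$, then there is a set $T$ with $|T| \le C$ such that each $g \in J^j$ satisfies $g \approx tss'^{-1}$ for some $t \in T$ and $s,s' \in S$.}
\end{equation}
Indeed, cover $J^{j+1}$ by $Cn$ balls of radius $r/b$, and choose a maximal $T \subset J^j$ such that no ball meets two of the sets $tS$. Each $tS$ meets at least $|S|$ balls.

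We now use the Fano planes a second time.

\begin{lem}
\label{lem:involutions}
There is a separated set $\Lambda \subset J$ with $|\Lambda| \ge cn$ such that each $g \in \Lambda$ has the following properties: $g^2 \approx 1$, and $vgv^{-1} \approx g$ for all $v$ in some separated subset of $J$ of size at least $cn$.
\end{lem}

\begin{proof}
Form a $4$-partite $3$-uniform hypergraph on four copies of $X$ whose edges are the faces of the tuples $(p,q,s,w)$ of all frames with base in $R$. These tuples are at least $cn^3$ edge-disjoint simplices. By Theorem \ref{thm:removal}, there are at least $cn^4$ simplices $(p,q,s,w')$. The face $(p,q,s)$ of such a simplex comes from a unique frame $(x,y,w)$. Setting $x'=p\circ w'$, $y'=q\circ w'$, and $z'=s\circ w'$, the four faces show that
\[
(x,y,z),\quad (x,y',z'),\quad (x',y,z'),\quad (x',y',z)
\]
all belong to $R$. Thus,
\begin{equation}
\label{eq:inter}
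\begin{gathered}
\beta(y)^{-1}\beta(y') \approx \gamma(z)^{-1}\gamma(z') \approx \beta(y')^{-1}\beta(y), \\
\gamma(z')\gamma(z)^{-1} \approx \alpha(x')\alpha(x)^{-1}.
\end{gathered}
\end{equation}

There are at least $cn^2$ pairs $(w,w')$ that occur with at least $cn^2$ bases $(x,y,z)$. Fix such a pair. Then $x' = (x\circ w)\circ w'$ depends on $x$ only, and similarly for $y'$ and $z'$. By the Cauchy--Schwarz inequality, there are points $x_0,y_0$ and a set $Z$ of at least $cn$ points, each of which occurs as $z$ in one of these bases with $x=x_0$ and in one with $y=y_0$. Pick $z_0 \in Z$, and put $g = \gamma(z_0)^{-1}\gamma(z_0') \in J$. By \eqref{eq:inter}, we have $g^2 \approx 1$ and, for all $z \in Z$,
\[
\gamma(z') \approx \gamma(z)g \quad\text{and}\quad \gamma(z)g\gamma(z)^{-1} \approx \alpha(x_0')\alpha(x_0)^{-1}.
\]
Hence the elements $v = \gamma(z_0)^{-1}\gamma(z)$ with $z \in Z$ satisfy $vgv^{-1} \approx g$.

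Consider the pairs $(w,w')$ whose element $g$ lies in a given ball of radius $1/4$. For these pairs and $z \in Z$, the point $z$ determines $z'$, and then $w$ determines $w' = (z\circ w)\circ z'$. So there are at most $n^2/(cn)$ such pairs. Therefore, a maximal separated set $\Lambda$ of elements $g$ has at least $cn$ members.
\end{proof}

Call a subset of $G$ \emph{thin} if it is covered by $C$ balls of radius $r/b$. Inverses and products of boundedly many thin sets are thin. The next lemma is an approximate version of a theorem of B.~H.~Neumann \cite{Ne}. Write $[g,h] = ghg^{-1}h^{-1}$.

\begin{lem}
\label{lem:thin}
The set of all elements $v[g',g]v^{-1}$ with $g,g' \in \Lambda$ and $v \in J^j$ is thin.
\end{lem}

\begin{proof}
For $g \in \Lambda$, apply \eqref{eq:cover} to the separated set given by Lemma \ref{lem:involutions}. It shows that the conjugates of $g$ by $J^j$ form a thin set. Hence the same is true, with uniform constants, for each product of at most four elements of $\Lambda \cup \Lambda^{-1}$. Thus, it suffices to show that the commutators $[g',g]$ themselves form a thin set.

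By Lemma \ref{lem:model}, there is a set $M \subset \Lambda\Lambda^{-1}\Lambda$ with $|M| \le Cn$ such that each element of $\Lambda\Lambda^{-1}\Lambda$ is within $r/b$ of $M$. For each $v \in M$, the set $\{[v,g] \mid g \in \Lambda\}$ is covered by $C$ balls of radius $r/b$. This gives a list of at most $Cn$ balls, counted with multiplicity.

Fix $g,g' \in \Lambda$. By the pigeonhole principle, there is some $h_0 \in \Lambda$ such that $hgh^{-1} \approx h_0gh_0^{-1}$ for at least $cn$ elements $h \in \Lambda$. The corresponding elements $v = g'h_0^{-1}h$ are separated and satisfy $[v,g] \approx [g',g]$. So this relation also holds for at least $cn$ elements $v \in M$. Thus, $[g',g]$ is within $r/b$ of the centers of at least $cn$ balls on the list. It follows that any family of commutators that are more than $2r/b$ apart has at most $C$ members.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
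Cover $J^3$ by $Cn$ balls of radius $r_0/b$, where $r_0$ is absolute. Let $A \ni 1$ be a maximal subset of $\Lambda\Lambda^{-1}$ whose points are more than $2r_0/b$ apart. Then $|A| \le Cn$. If $S \subset A$ lies in a ball of radius $1/20$, then the $|S|\,|\Lambda|$ products in $S\Lambda \subset J^3$ are more than $2r_0/b$ apart. Hence
\begin{equation}
\label{eq:local}
\text{each ball of radius $1/20$ contains at most $C$ points of $A$.}
\end{equation}
By \eqref{eq:cover}, there is a set $T$ with $|T| \le C$ such that each element of $J^4$ is within $r/b$ of $TA$. For $a,a' \in A$, fix $t(a,a') \in T$ and $a*a' \in A$ such that
\[
aa'^{-1} \approx t(a,a')\,(a*a').
\]

Let $F$ be the $\FF_2$-vector space with basis $e_a$, where $a \in A\setminus\{1\}$, and put $e_1=0$. Let $B$ consist of $0$ and all vectors $e_a+e_{a'}+e_{a*a'}$. We claim that $(\{e_a \mid a \in A\},B)$ is a $(C,L)$-coarse group, where $L=L(2)$. Condition (C1) is clear. For (C2), suppose
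\[
e_a+e_{a'} = \sum_{i=1}^{k}(e_{a_i}+e_{a_i'}+e_{a_i*a_i'}) \quad\text{with } k \le 2L,
\]
and consider
\[
\omega = aa'^{-1}\prod_{i=1}^k a_ia_i'^{-1}(a_i*a_i')^{-1} \approx aa'^{-1}\prod_{i=1}^k t(a_i,a_i').
\]
Write each element of $A\setminus\{1\}$ in a fixed way as $gg'^{-1}$ with $g,g' \in \Lambda$, and recall that $g^{-1} \approx g$ on $\Lambda$. Then $\omega$ is approximated by a word of length at most $12L+4$ in $\Lambda$ in which each letter occurs an even number of times. Swapping two adjacent letters multiplies its value on the left by an element of the thin set in Lemma \ref{lem:thin}. Deleting two equal adjacent letters moves its value by at most $r/b$. An absolutely bounded number of such steps leads to the empty word. Thus, $aa'^{-1}$ lies in a fixed thin set. By \eqref{eq:local}, each $a$ admits at most $C$ elements $a'$. This proves (C2).

Now Theorem \ref{thm:main} gives a surjection $\pi$ from $A$ onto an $\FF_2$-vector space $Q$ whose fibers have at most $C$ elements and which satisfies
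\[
\pi(a)+\pi(a')+\pi(a*a')=0.
\]

By the Cauchy--Schwarz inequality, there is a point $x_0$ such that, for at least $cn^2$ triples $(x,y,z) \in R$, there is also a triple $(x_0,y,z_y) \in R$. Fix a third coordinate $z_0$ of $R$. For each third coordinate $z$, choose $t_z \in T$ and $a_z \in A$ with $\gamma(z) \approx \gamma(z_0)t_za_z$. Given one of the above triples, put $a=a_z$, $a'=a_{z_y}$, and $a''=a*a'$. Then
\[
\alpha(x) \approx \gamma(z)\gamma(z_y)^{-1}\alpha(x_0) \approx \gamma(z_0)\,t_z\,t(a,a')\cdot a''\cdot t_{z_y}^{-1}\gamma(z_0)^{-1}\alpha(x_0).
\]
Keep at least $cn^2$ triples on which $t_z$, $t_{z_y}$, and $t(a,a')$ are constant. On these, $a''$, $a'$, and $a$ determine $x$, $y$, and $z$, respectively. Conversely, $z$ determines $a$, and $y$ determines $a'$. By \eqref{eq:local}, the point $x$ leaves at most $C$ choices for $a''$.

Let $f_1,f_2,f_3$ be the non-zero vectors of $\FF_2^2$. Each remaining triple proposes the labels
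\[
(\pi(a''),f_1), \quad (\pi(a'),f_2), \quad (\pi(a),f_3) \ \in\ Q \times \FF_2^2
\]
for $x$, $y$, and $z$. These labels are distinct, non-zero, and have sum zero. The bipartite graph of all proposed pairs of a point and a label has maximum degree at most $C$. Select each of its edges independently with probability $1/2$, and retain the selected edges that meet no other selected edge. The retained edges form a matching, and the three edges of a given triple are all retained with probability at least $c$. Thus, some matching embeds at least $cn^2$ triples into $Q \times \FF_2^2$. This space has at most $4|A| \le Cn$ elements, as required.
\end{proof}

We finish with the statements announced in the introduction.

\begin{cor}
\label{cor:decomp}
For each $\eps>0$, there is some $\delta>0$ such that every linear triple system $\Tc$ on $n$ points has the following properties.
\begin{itemize}
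\item[(a)] There are at most $1/\delta$ disjoint subfamilies of $\Tc$, each embedding into some $\FF_2^d$ with $2^d \le n/\delta$, such that fewer than $\eps n^3$ Fano planes of $\Tc$ have a triple outside their union.
\item[(b)] If $\Tc$ has at least $\eps n^3$ Fano planes, then at least $\delta n^2$ of its triples embed into some $\FF_2^d$ with $2^d \le n/\delta$.
\end{itemize}
\end{cor}

\begin{proof}
Call a triple \emph{rich} if it lies in at least $\eps n$ Fano planes of $\Tc$. As long as at least $\eps n^2$ rich triples are unused, Theorem \ref{thm:fano} provides an embeddable family of at least $\delta n^2$ of them. This stops after at most $1/\delta$ steps. There are at most $n^2/6$ triples, and each lies in at most $n/4$ Fano planes. Hence at most $\eps n^3/6+\eps n^3/4$ Fano planes contain an unused triple, which proves (a). Under the assumption of (b), at least one step must have been made.
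\end{proof}

\appendix
\section{}

We verify that several standard entropy inequalities survive rounding. Without rounding, (b) is due to Kaimanovich and Vershik \cite{KV}, and (e) is the entropic Balog--Szemer\'edi--Gowers lemma (see \cite{T10, GGMT1}).

\begin{lem}
\label{lem:entropy}
All variables below are short, and $t=O(1)$.
\begin{itemize}
\item[(a)] If $X$ and $Y$ are independent, then
\[
\hh(X+Y)-\hh(X) = \ii(X+Y:Y)+O(D) \ge -O(D).
\]
\item[(b)] If $X,Y_1,\ldots,Y_t$ are independent, then
\[
\hh(X+Y_1+\cdots+Y_t)-\hh(X) \le \sum_{j=1}^t\bigl(\hh(X+Y_j)-\hh(X)\bigr)+O(D).
\]
\item[(c)] If $X'$ is a copy of $X$, and $X$, $X'$, and $(\xi,\zeta)$ are independent, then
\[
\hh(X+\xi+\zeta) \le \hh(X+X')+\hh(X+\xi)+\hh(X+\zeta)-2\hh(X)+O(D).
\]
\item[(d)] If $X$ and $Y$ are independent with values in $V \times A$, and $\bullet$ is the identity or either projection, then
\begin{align*}
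H(X^\bullet)-H(Y^\bullet) &\le \hh(X+Y)-H(Y)+O(D), \\
|\Pi(X)-\Pi(Y)| &\le 2\hh(X+Y)-H(X)-H(Y)+O(D).
\end{align*}
\item[(e)] If $Z_1+Z_2+Z_3=0$, and $Z_1'$ is a conditionally independent copy of $Z_1$ given $[Z_3]$, then
\[
\hh(Z_1-Z_1' \mid Z_3)-\hh(Z_1 \mid Z_3) \le \sum_{r<s}\ii(Z_r:Z_s)+O(D).
\]
\end{itemize}
\end{lem}

\begin{proof}
In this proof, all equalities and inequalities between entropies are understood up to an error $O(D)$, which comes from Lemma \ref{lem:round}.

(a) This follows from $\hh(X+Y,Y) = \hh(X,Y) = \hh(X)+\hh(Y)$.

(b) Put $Z = Y_1+\cdots+Y_{t-1}$. Then
\[
\ii(X+Z+Y_t:Y_t) \le \ii((X+Y_t,Z):Y_t) = \ii(X+Y_t:Y_t).
\]
Now use (a) and induction on $t$.

(c) By (a), we have
\[
\hh(X+\xi+\zeta) \le \hh(X+X'+\xi+\zeta) = \hh(X+X')+\ii(X+X'+\xi+\zeta:\xi+\zeta).
\]
The last term is at most
\[
\ii((X+\xi,X'+\zeta):(\xi,\zeta)) \le \hh(X+\xi)+\hh(X'+\zeta)-2\hh(X).
\]

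(d) The rounding of $X^\bullet+Y^\bullet$ is a function of $[X+Y]$. Thus, (a) gives
\[
H(X^\bullet)-H(Y^\bullet) \le \hh(X^\bullet+Y^\bullet)-H(Y^\bullet) = \ii(X^\bullet+Y^\bullet:X^\bullet) \le \ii(X+Y:X).
\]
This is the first inequality. Add its instances for the two projections and subtract $H(X)-H(Y)$ to bound $\Pi(X)-\Pi(Y)$. The second inequality follows by symmetry.

(e) Let $(Z_1',Z_2')$ be a conditionally independent copy of $(Z_1,Z_2)$ given $[Z_3]$. The variable $\theta = Z_1-Z_1'$ differs from $Z_2'-Z_2$ by an element of $rB$ with $r=O(1)$. Submodularity gives
\[
\hh(\theta)+\hh(Z_1,Z_1',Z_2,Z_2') \le \hh(Z_1,Z_1',\theta)+\hh(Z_2,Z_2',\theta) \le 2\hh(Z_1)+2\hh(Z_2).
\]
Furthermore,
\[
\hh(Z_1,Z_1',Z_2,Z_2') \ge \hh(Z_1,Z_1',Z_3) = 2\hh(Z_1,Z_3)-\hh(Z_3).
\]
Therefore,
\[
\hh(\theta \mid Z_3)-\hh(Z_1 \mid Z_3) \le 2\hh(Z_1)+2\hh(Z_2)+2\hh(Z_3)-3\hh(Z_1,Z_3).
\]
Since the three pairs $(Z_r,Z_s)$ have the same entropy, the right-hand side is the sum of the three mutual informations.
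\end{proof}

\end{document}
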